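\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theoremint}{Theorem}
\renewcommand{\thetheoremint}{\Alph{theoremint}}
\newtheorem{questint}[theoremint]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarkint}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\spin}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Lef}{\mathrm{Lef}}
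\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\HMr}{\mathit{HM}}
\newcommand{\HMb}{\overline{\mathit{HM}}}
\newcommand{\HMf}{\widehat{\mathit{HM}}}
\newcommand{\HMa}{\overrightarrow{\mathit{HM}}}

\begin{document}

\title{On concordance surgery and knot surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the concordance surgery of Fintushel and Stern produces smooth structures which cannot be obtained by knot surgery. This answers a question raised by Juh\'asz and Zemke, by means of non-simply connected examples. For every finitely presented group with non-trivial abelianization, we find a closed symplectic $4$-manifold with that fundamental group and infinitely many concordance surgeries on it, all symplectic and homeomorphic to it, no two of which are connected by a sequence of knot surgeries and their inverses.

The obstruction compares the Seiberg--Witten invariants of a manifold with those of a cyclic cover, and reflects the difference between the trace of a Floer cobordism map and the traces of its powers. We also prove a concordance surgery formula for the integer-valued Seiberg--Witten invariants.
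\end{abstract}

\maketitle

\section{Introduction}

Knot surgery \cite{FS98} is one of the main sources of exotic smooth structures in dimension four. Given a torus $T$ with trivial normal bundle in a closed oriented $4$-manifold $X$, and a knot $K$ with exterior $E_K$, one forms a manifold $X_K$ by replacing a tubular neighborhood $\nu T$ with $S^1\times E_K$, so that the longitude of $K$ is glued to the meridian of $T$. The Seiberg--Witten polynomial $\SW_X$ is then multiplied by the Alexander polynomial $\Delta_K$.

Fintushel and Stern also proposed a more flexible operation, \textit{concordance surgery}; see \cite{Akb,Tan}. Its input is a concordance $C\subset[0,1]\times S^3$ from an oriented knot $K$ to itself. Closing up $C$ gives a torus in $S^1\times S^3$, and $X_C$ is obtained by using the exterior $W_C$ of this torus in place of $S^1\times E_K$. In the late 1990s they asked for its effect on the Seiberg--Witten invariants. Juh\'asz and Zemke solved the corresponding problem for the Ozsv\'ath--Szab\'o invariant, which takes values in $\Z/2$.

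\begin{theorem*}[\cite{JZ}]
If $b^+(X)\geq 2$ and $[T]\neq0$ in $H_2(X;\R)$, concordance surgery multiplies the Ozsv\'ath--Szab\'o polynomial of $X$ by the graded Lefschetz number of the map induced by $C$ on $\widehat{\mathit{HFK}}(K)$.
\end{theorem*}

This Lefschetz number is symmetric and takes the value $\pm1$ at $1$, exactly like an Alexander polynomial. The formula therefore never distinguishes $X_C$ from all of the $X_K$, and Juh\'asz and Zemke left open whether concordance surgery gives any smooth structure which does not come from knot surgery \cite[after Corollary 1.2]{JZ}.

We prove that it does. Call two closed oriented $4$-manifolds \textit{knot surgery equivalent} if, up to orientation-preserving diffeomorphism, they are connected by a finite sequence of knot surgeries and inverses of knot surgeries. We make this relation as generous as possible: the tori need not be homologically essential, the knots may lie in any integer homology spheres, and the intermediate manifolds may have any fundamental group.

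\begin{theoremint}\label{thm:groups}
Let $G$ be a finitely presented group with non-trivial abelianization. There are a closed symplectic $4$-manifold $X$ with $\pi_1(X)\cong G$, a torus $T\subset X$, and self-concordances $C_1,C_2,\dots$ of knots in $S^3$ such that every $X_{C_i}$ is symplectic and homeomorphic to $X$, while no two of
\[
X,\ X_{C_1},\ X_{C_2},\ \dots
\]
are knot surgery equivalent.
\end{theoremint}

\begin{remarkint}
These manifolds have non-zero signature, so nothing changes if orientation-reversing diffeomorphisms are allowed too.
\end{remarkint}

Very little is needed from $X$. By a \textit{fishtail neighborhood} of $T$ we mean a submanifold $N\subset X$ obtained from a tubular neighborhood $S^1\times S^1\times D^2$ of $T$ by attaching one $2$-handle along $\{\mathrm{pt}\}\times S^1\times\{\mathrm{pt}\}$. The framing of the handle plays no role, and we allow any. Theorem \ref{thm:groups} will be deduced from the following.

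\begin{theoremint}\label{thm:fishtail}
Let $X$ be a closed symplectic $4$-manifold with $b^+(X)\geq2$, and let $N\subset X$ be a fishtail neighborhood of a torus $T$ with $[T]\neq0$ in $H_2(X;\R)$. Suppose that the restriction
\[
H^1(X;\Z/p)\to H^1(N;\Z/p)
\]
is non-zero for some prime $p$. Then there are concordance surgeries $X_{C_1},X_{C_2},\dots$ along $T$, all homeomorphic to $X$, such that no two of $X,X_{C_1},X_{C_2},\dots$ are knot surgery equivalent. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $T$ is symplectic, the $X_{C_i}$ can be chosen symplectic;
\item if $p=2$, they can alternatively be chosen to have the same Seiberg--Witten polynomial as $X$.
\end{enumerate}
\end{theoremint}

The mechanism is easiest to explain through the Seiberg--Witten version of the Juh\'asz--Zemke formula. In Section \ref{sec:lef} we associate to $C$ endomorphisms $F_{C,i}$, $i\in\Z$, of monopole Floer groups of a closure of $E_K$, and set $\Lef_C(t)=\pm\sum_i\Tr(F_{C,i})\,t^i$, where $\Tr$ is the supertrace.

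\begin{theoremint}\label{thm:formula}
For a suitable choice of the sign, $\Lef_C$ is a symmetric element of $\Z[t^{\pm1}]$ with $\Lef_C(1)=1$. If $X$ is closed with $b^+(X)\geq2$ and $[T]\neq0$ in $H_2(X;\R)$, then under the natural identification of homology groups
\[
\SW_{X_C}=\pm\Lef_C(e^{2T})\cdot\SW_X.
\]
\end{theoremint}

The shape of this formula is due to \cite{JZ}, where it is pointed out that their argument would require further foundations in sutured monopole homology to apply to the Seiberg--Witten invariants. We bypass the sutured theory. Taubes' product formula \cite{Tau01} reduces the problem to $X=T^4$, and there we can use the results of Lin and Miller Eismeier \cite{LM} on non-separating hypersurfaces.

The proof of Theorem \ref{thm:fishtail} now rests on three observations.
\begin{enumerate}
\item A $p$-fold cover of $X_C$ which unwraps the circle factor of $S^1\times S^3$ is the concordance surgery along the iterate $C^p$. Its invariants thus record the traces of the $p$th powers of the $F_{C,i}$.
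\item A knot surgery can lift to a cyclic cover in three different ways, with three different effects on the invariants of the cover. All of them, however, contribute the same number of zeros off the unit circle. This gives an invariant of knot surgery equivalence, which we call the \textit{defect}.
\item If $C$ is swept out by a rotational symmetry of order $p$, then $\Lef_{C^p}=\Delta_K$, while $\Lef_C$ is the Alexander polynomial of a cable of the quotient knot. These can have very different numbers of zeros off the unit circle.
\end{enumerate}
For instance, a half turn of the figure-eight knot has $\Lef_C=t-1+t^{-1}$ and $\Lef_{C^2}=-t+3-t^{-1}$. The resulting manifold has the invariants of a surgery with the trefoil, whereas its double cover has those of a surgery with the figure-eight knot.

The idea of passing to finite covers to separate manifolds with equal Seiberg--Witten invariants goes back at least to Fintushel and Stern \cite{FS99}. More recently, Levine, Lidman and Piccirillo \cite{LLP} used the Floer homology of non-separating hypersurfaces to detect knot surgeries with trivial Alexander polynomial. Both works tell knot surgeries apart from one another. What is needed here is a quantity that no knot surgery can change.

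Our method requires a cover, and it does not settle the simply connected case.

\begin{questint}
Suppose that $\pi_1(X\setminus T)=1$. Is every concordance surgery $X_C$ diffeomorphic to some $X_K$, or at least knot surgery equivalent to $X$?
\end{questint}

\textbf{Organization of the paper.} Section \ref{sec:gluing} determines how the Seiberg--Witten polynomial changes when $\nu T$ is replaced by a manifold with the same Betti numbers. Theorem \ref{thm:formula} is proved in Section \ref{sec:lef}. The defect is introduced in Section \ref{sec:defect}, and Section \ref{sec:examples} contains the computations for periodic knots. In Section \ref{sec:fishtail} we control homeomorphism types and prove Theorems \ref{thm:fishtail} and \ref{thm:groups}.

\section{Gluing formulas along three-tori}\label{sec:gluing}

Manifolds are smooth, compact, connected and oriented unless otherwise stated, and tori in $4$-manifolds have trivial normal bundle. We write $H(Z)=H_2(Z;\Z)/\mathrm{torsion}$, denote a torus and its class in $H(Z)$ by the same letter, and call the torus \textit{essential} if this class is non-zero. For $X$ closed with $b^+(X)\geq2$, the \textit{Seiberg--Witten polynomial} is
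\[
\SW_X=\sum_{\spin}\m(X,\spin)\,e^{\PD\,c_1(\spin)}\in\Z[H(X)],
\]
where $\m(X,\spin)$ is the signed count of solutions and the sum is over spin$^c$ structures whose moduli space has dimension zero. We do not fix homology orientations, so $\SW_X$ is defined up to a global sign. The symbol $\doteq$ denotes equality up to a unit.

\begin{definition}
A \textbf{block} is a $4$-manifold $V$ with the Betti numbers of $T^2$, together with a map $f:V\to T^2\times D^2$ which restricts to an orientation-preserving diffeomorphism of the boundaries. Given a torus $T\subset X$ and an identification $\nu T=T^2\times D^2$, we put $X_V=(X\setminus\nu T)\cup V$ and extend $f$ by the identity to $f:X_V\to X$.
\end{definition}

The map $f:V\to T^2\times D^2$ has degree one, so it is onto in integral homology. It is therefore a rational homology isomorphism, and an integral one if $V$ has the integral homology of $T^2$. By Mayer--Vietoris the same holds for $f:X_V\to X$. In particular $b^+(X_V)=b^+(X)$.

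The manifolds $S^1\times E_K$ and $W_C$ have the integral homology of $T^2$. In both cases $H_1$ of the boundary has a basis $s,m,\ell$, where $m$ and $\ell$ are the meridian and longitude of $K$ and $s$ projects to a generator of $H_1(S^1)$. The class $\ell$ dies in the interior, and $s,m$ form a basis of $H_1$ there. Since $T^2\times D^2$ is aspherical, any gluing map taking $\ell$ to the meridian of $T$ extends to a map $f$. Thus $X_K$ and $X_C$ are of the form $X_V$, and $f_*$ is the identification meant in the introduction.

\subsection{Essential tori}
Let $Z$ be a $4$-manifold whose boundary is a non-empty union of three-tori. Call $\varpi\in H^2(Z;\R)$ \textit{admissible} if it is non-zero on every boundary component. Taubes \cite{Tau01} associates to $(Z,\varpi)$ a series $\SW_Z=\sum_{a\in H(Z)}n_ae^a$, defined up to sign, which for each $c\in\R$ has only finitely many terms with $\varpi(a)\leq c$. It does not change when $\varpi$ is deformed through admissible classes. We need the following properties.

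\begin{theorem}[Taubes \cite{Tau01}, Meng--Taubes \cite{MT}]\label{thm:taubes}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $X$ be closed with $b^+(X)\geq2$, and cut it along disjoint separating three-tori into pieces $Z_j$. If $\varpi\in H^2(X;\R)$ is non-zero on each of these three-tori, then $\pm\SW_X$ is the product of the push-forwards of the series $\SW_{Z_j}$.
\item For $T^2\times D^2$ with core $T$, we have $\SW_{T^2\times D^2}=\pm(e^T-e^{-T})^{-1}$.
\item Let $M$ be a three-manifold whose boundary is a non-empty union of tori, and let $\varpi\in H^1(S^1;\R)\otimes H^1(M;\R)$ be admissible. Then $\pm\SW_{S^1\times M}$ is obtained from the symmetrized Milnor torsion of $M$ by substituting $e^{2[S^1\times x]}$ for each $x\in H_1(M)/\mathrm{torsion}$.
\end{enumerate}
\end{theorem}

In terms of the Alexander polynomial $\Delta_M$, the Milnor torsion in (iii) is $\Delta_M$ when $b_1(M)\geq2$, and $\Delta_M(x)/(x^{1/2}-x^{-1/2})$ when $b_1(M)=1$.

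\begin{prop}\label{prop:essential}
For each block $V$ there is a Laurent polynomial $L_V\in\Z[t^{\pm1/2}]$ such that
\[
f_*\SW_{X_V}=\pm L_V(e^{2T})\cdot\SW_X
\]
whenever $b^+(X)\geq2$ and $T$ is essential. If $V$ is diffeomorphic to $S^1\times E$, where $E$ has torus boundary and $b_1(E)=1$, then $L_V=\pm\Delta_E$.
\end{prop}

\begin{proof}
Choose $\varpi\in H^2(X;\R)$ with $\varpi(T)=1$, and apply Theorem \ref{thm:taubes}(i) to $(X,\varpi)$ and to $(X_V,f^*\varpi)$. The piece $X\setminus\nu T$ contributes the same factor to both. By (ii) the formula holds with
\begin{equation}\label{eq:LV}
L_V(e^{2T})=(e^T-e^{-T})\,f_*\SW_V,
\end{equation}
a series which does not involve $X$. For $X=T^4$ we have $\SW_X=\pm1$, so this series equals $\pm f_*\SW_{(T^4)_V}$ and is a finite sum. The last claim follows from (iii), because $f_*$ takes a generator of $H(V)\cong\Z$ to $\pm T$.
\end{proof}

\subsection{Inessential tori}
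Theorem \ref{thm:taubes} says nothing when $T$ is inessential. In that case the contribution of a block is determined by reducible solutions.

We use the following description of the bar version of monopole Floer homology. For a manifold $Z$ write $\mathbb T_Z=H^1(Z;\R)/H^1(Z;\Z)$. If $\spin$ is a torsion spin$^c$ structure on a closed three-manifold $Y$, then $\HMb_*(Y,\spin;\R)$ is filtered, and its associated graded group is the homology of $H_*(\mathbb T_Y;\R)[U^{\pm1}]$ with respect to contraction with the triple cup product \cite[Section 35]{KM}. Let $W$ be a cobordism from $Y_-$ to $Y_+$ with $b^+(W)=0$, carrying a spin$^c$ structure which is torsion on the ends. By \cite[Theorem 3.2 and Corollary 3.3]{LM}, the induced map on $\HMb_*$ is filtered, and its associated graded map is a power of $U$ times the map defined by the correspondence
\[
\mathbb T_{Y_-}\leftarrow\mathbb T_W\to\mathbb T_{Y_+}.
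\]
The power of $U$ is determined by $c_1^2$, $\chi(W)$, $\sigma(W)$ and the first Betti numbers of $W$ and $Y_\pm$.

\begin{prop}\label{prop:inessential}
Let $V$ be a block which is spin. If $b^+(X)\geq2$ and $T$ is inessential, then $f_*\SW_{X_V}=c\cdot\SW_X$ for a non-zero constant $c$.
\end{prop}

\begin{proof}
Regard $V\setminus B^4$ as a cobordism from $S^3$ to $T^3$, and let $\psi_V\in\HMf_\bullet(T^3;\R)$ be the image of $1\in\HMf_\bullet(S^3;\R)$, summed over all spin$^c$ structures. We claim that $\psi_V$ is a non-zero multiple of $\psi_{T^2\times D^2}$.

The Floer groups of $T^3$ are supported in the torsion spin$^c$ structure $\spin_0$, and the reduced group vanishes \cite[Section 37]{KM}. Hence the natural map $\HMf_\bullet(T^3)\to\HMb_\bullet(T^3)$ is injective, and it suffices to prove the claim in $\HMb$. The associated graded group of the latter is
\[
\bigl(H_1(\mathbb T_{T^3};\R)\oplus H_2(\mathbb T_{T^3};\R)\bigr)[U^{\pm1}].
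\]
Exactly one graded piece occurs in each degree, so no information is lost by passing to it.

Because $H^2(V;\Q)\to H^2(T^3;\Q)$ is injective, the spin$^c$ structures on $V$ extending $\spin_0$ are torsion. They form a finite set, which is non-empty since $V$ is spin. Each has $c_1^2=0$, and we have $\chi(V)=\sigma(V)=b^+(V)=0$ and $b_1(V)=2$. By the result quoted above, each of them contributes the image of $[\mathbb T_V]$ in $H_2(\mathbb T_{T^3};\R)$, times a power of $U$ independent of $V$. Finally, $f^*:\mathbb T_{T^2\times D^2}\to\mathbb T_V$ is a finite covering commuting with restriction to $\mathbb T_{T^3}$. This proves the claim.

Since $T$ is inessential, every $h\in H_2(X;\R)$ is represented by a cycle $\nu$ in the interior of $X\setminus\nu T$. In particular, removing a ball from $X\setminus\nu T$ gives a cobordism $W'$ from $T^3$ to $S^3$ with $b^+(W')=b^+(X)\geq2$. The expression of the closed invariants through the map $\HMa$, together with its composition law \cite[Sections 3.5--3.8]{KM}, gives
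\[
\sum_\spin\m(X_V,\spin)\,e^{\langle c_1(\spin),[\nu]\rangle}
=\bigl\langle\HMa_\bullet(W';\Gamma_\nu)\,\psi_V,\ \check1\bigr\rangle.
\]
The same identity holds for $X$, with $\psi_{T^2\times D^2}$ in place of $\psi_V$. As $h$ varies, the left-hand sides determine $f_*\SW_{X_V}$ and $\SW_X$, and the proposition follows from the claim.
\end{proof}

If $E$ has torus boundary and $b_1(E)=1$, then $|\Delta_E(1)|$ is the order of the torsion of $H_1(E)$, which is non-zero. The two propositions can therefore be combined. We write $\sim$ for equality up to a non-zero constant.

\begin{cor}\label{cor:product}
If $b^+(X)\geq2$ and the block $V$ is diffeomorphic to $S^1\times E$, with $E$ as above, then $f_*\SW_{X_V}\sim\Delta_E(e^{2T})\cdot\SW_X$ for every torus $T\subset X$.
\end{cor}

\section{The map induced by a self-concordance}\label{sec:lef}

We now identify $L_{W_C}$ with a Lefschetz number. Let $\Sigma$ be a torus with an open disk removed, and close up the knot exterior as
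\[
Y_K=E_K\cup(S^1\times\Sigma),
\]
gluing $m$ to $S^1$ and $\ell$ to $\partial\Sigma$. Closures of this kind are used to define monopole knot homology \cite{KM10}. We have $H_1(Y_K)\cong\Z^3$. Let $\spin_i$ be the spin$^c$ structure with $c_1(\spin_i)=2i\,\PD[m]$, and let $\eta\subset\{\mathrm{pt}\}\times\Sigma$ be a non-separating curve.

The exterior $E_C\subset[0,1]\times S^3$ of the concordance is a homology cobordism from $E_K$ to itself. Choose an identification of its lateral boundary with $[0,1]\times\partial E_K$ which is the identity at both ends. Then
\[
P_C=E_C\cup([0,1]\times S^1\times\Sigma)
\]
is a homology cobordism from $Y_K$ to itself, over which $\spin_i$ extends uniquely. With $\nu=[0,1]\times\eta$ we obtain endomorphisms
\[
F_{C,i}=\HMr_\bullet(P_C,\spin_i;\Gamma_\nu)
\]
of the reduced Floer groups $\HMr_\bullet(Y_K,\spin_i;\Gamma_\eta)$ with local coefficients \cite[Section 3.7]{KM}. These are finite-dimensional $\Z/2$-graded real vector spaces, and we define
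\[
\Lef_C(t)=\pm\sum_{i\in\Z}\Tr(F_{C,i})\,t^i.
\]

We will use two results on non-separating hypersurfaces.

\begin{theorem}[{\cite[Proposition 2.1 and Theorem A]{LM}}]\label{thm:LM}
Let $Z$ be closed with $b^+(Z)\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $P$ be the result of cutting $Z$ along a non-separating hypersurface $Y$. Let $\bar\nu$ be a real $2$-cycle in $Z$ with $[\bar\nu\cap Y]\neq0$ in $H_1(Y;\R)$, and let $\nu$ be the corresponding chain in $P$. If $\spin_P$ has the same restriction to the two ends of $P$, then
\[
\sum_{\spin|_P=\spin_P}\m(Z,\spin)\,e^{\langle c_1(\spin),[\bar\nu]\rangle}=\Tr\,\HMr_\bullet(P,\spin_P;\Gamma_\nu).
\]
\item Suppose $Z$ is spin, has the integral homology of $T^4$, and contains a non-separating three-torus. Let $D$ be the value on $[Z]$ of the cup product of a basis of $H^1(Z)$, and assume $D\neq0$. Then
\[
\sum_\spin\m(Z,\spin)=\pm D\cdot\bigl|\mathrm{coker}\bigl(H^2(Z)\to H^2(T^3)\bigr)\bigr|.
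\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Gluing the ends of $P_C$ gives
\[
Z=W_C\cup(T^2\times\Sigma),
\]
which is the concordance surgery on $T^4=T^2\times T^2$ along $T=T^2\times\{\mathrm{pt}\}$. The map $f:Z\to T^4$ is an isomorphism on integral cohomology rings. In particular $Z$ is spin, $b^+(Z)=3$, and spin$^c$ structures on $Z$ are determined by $c_1$.

By Proposition \ref{prop:essential} we have $\SW_Z=\pm L_{W_C}(e^{2T})$. So the only spin$^c$ structures with non-zero invariant are among the $\mathfrak t_i$ defined by $c_1(\mathfrak t_i)=2i\,\PD[T]$, $i\in\Z$, and
\[
L_{W_C}(t)=\pm\sum_i\m(Z,\mathfrak t_i)\,t^i.
\]
A copy of $T$ in $T^2\times\Sigma$, suitably oriented, meets $Y_K$ in a curve homologous to $m$. Hence $\mathfrak t_i$ restricts to $\spin_i$, and these restrictions are distinct. Apply Theorem \ref{thm:LM}(i) with $\bar\nu=S^1\times\eta$. As $\bar\nu\cdot T=0$, we obtain $\m(Z,\mathfrak t_i)=\Tr(F_{C,i})$. Therefore $\Lef_C=\pm L_{W_C}\in\Z[t^{\pm1}]$, and the surgery formula is Proposition \ref{prop:essential}.

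The three-torus $T^2\times\eta\subset Z$ is non-separating. Comparing with $T^4$ via $f$, we see that $D=\pm1$ and that $H^2(Z)\to H^2(T^2\times\eta)$ is onto. Theorem \ref{thm:LM}(ii) gives $\Lef_C(1)=\pm1$, and we choose the sign so that this value is $1$. Conjugation symmetry gives $\Lef_C(t^{-1})=\pm\Lef_C(t)$, and setting $t=1$ shows that the sign here is $+$.
\end{proof}

\begin{remark}
The proof shows that $\Lef_C$ depends only on the manifold $W_C$. If $C^n$ is the stack of $n$ copies of $C$, the composition law gives $\Lef_{C^n}(t)=\pm\sum_i\Tr(F_{C,i}^n)\,t^i$. For the product concordance all these polynomials equal $\Delta_K$.
\end{remark}

\section{The defect}\label{sec:defect}

\subsection{Definitions}
Let $H$ be a finitely generated free abelian group. The ring $\C[H]$ is a unique factorization domain, in which $e^v-z$ is irreducible for each primitive $v\in H$ and each $z\in\C^*$. For $0\neq P\in\C[H]$, let $n(P)$ be the number of irreducible factors of $P$, counted with multiplicity, which are associated to some
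\[
e^v-z\qquad\text{with $v$ primitive and $|z|\neq1$}.
\]
Then $n(PQ)=n(P)+n(Q)$, and $n$ is preserved by isomorphisms of $H$. For a Laurent polynomial $q$ in one variable, $n(q)$ is the number of its zeros in $\C^*$ off the unit circle.

Write $d(w)\geq0$ for the divisibility of $w\in H$, with $d(0)=0$. If $q(1)\neq0$, then $q(e^w)\neq0$, and factoring $q$ gives
\begin{equation}\label{eq:n}
n\bigl(q(e^w)\bigr)=d(w)\,n(q).
\end{equation}

Fix a prime $p$. Let $X$ be closed with $b^+(X)\geq2$. A non-zero class $\phi\in H^1(X;\Z/p)$ determines a connected $p$-fold cover $\pi:\tilde X\to X$, and $b^+(\tilde X)\geq2$ by transfer.

\begin{definition}
The class $\phi$ is \textbf{regular} if $\SW_X$ and $\pi_*\SW_{\tilde X}$ are both non-zero in $\Z[H(X)]$. In that case its \textbf{defect} is
\[
\delta(X,\phi)=n(\pi_*\SW_{\tilde X})-p\cdot n(\SW_X).
\]
We denote by $\mathcal D_p(X)\subset\Z$ the finite set of defects of regular classes.
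\end{definition}

\begin{lemma}\label{lem:regular}
If $X$ is symplectic, every non-zero $\phi$ is regular.
\end{lemma}

\begin{proof}
By Taubes \cite{Tau94,Tau95}, the canonical spin$^c$ structure $\spin_\omega$ has invariant $\pm1$, and every other $\spin$ with non-zero invariant satisfies $c_1(\spin)\cdot[\omega]>c_1(\spin_\omega)\cdot[\omega]$. Thus $\SW_X\neq0$. The same applies to $(\tilde X,\pi^*\omega)$. Since $\langle\pi^*\omega,a\rangle=\langle\omega,\pi_*a\rangle$, the term of the canonical spin$^c$ structure of $\tilde X$ cannot cancel under $\pi_*$.
\end{proof}

\subsection{Behavior under surgery}
If a block has the integral homology of $T^2$, then $f$ identifies $H^1(X_V;\Z/p)$ with $H^1(X;\Z/p)$ and $H(X_V)$ with $H(X)$. The cover of $X_V$ determined by $\phi$ is the pull-back of $\tilde X$. It is obtained from $\tilde X$ by replacing each component of $\pi^{-1}(\nu T)$ with the corresponding cover of $V$.

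\begin{theorem}\label{thm:invariance}
The set $\mathcal D_p(X)$ depends only on the knot surgery equivalence class of $X$.
\end{theorem}

\begin{proof}
Consider one knot surgery along a torus $T\subset X$, where $K$ is a knot in an integer homology sphere. Put $t=e^{2T}$ and fix $\phi\neq0$. By Corollary \ref{cor:product},
\begin{equation}\label{eq:base}
\SW_{X_K}\sim\Delta_K(t)\cdot\SW_X.
\end{equation}
We claim that
\begin{equation}\label{eq:cover}
\pi_*\SW_{\tilde X_K}\sim R(t)\cdot\pi_*\SW_{\tilde X}
\end{equation}
for a one-variable Laurent polynomial $R$ with $R(1)\neq0$ and $n(R)=p\,n(\Delta_K)$. There are three cases.

\textit{Case 1: $\phi(s)=\phi(m)=0$.} The preimage of $T$ consists of $p$ tori, each projecting to the class $T$, and $\tilde X_K$ is obtained by surgery with $K$ on each of them. Applying Corollary \ref{cor:product} $p$ times gives $R(t)=\Delta_K(t)^p$.

In the other two cases the preimage of $T$ is one torus $\tilde T$, and $\pi_*\tilde T=pT$.

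\textit{Case 2: $\phi(s)\neq0$.} Choose $k\in\Z$ with $\phi(m)+k\phi(s)=0$, and a map $u:E_K\to S^1$ of degree $k$ on $m$. The diffeomorphism $(\theta,x)\mapsto(\theta+u(x),x)$ of $S^1\times E_K$ pulls $\phi$ back to a class vanishing on $m$. So the cover of the block is again diffeomorphic to $S^1\times E_K$. Corollary \ref{cor:product} gives the factor $\Delta_K(e^{2\tilde T})$, whence $R(t)=\Delta_K(t^p)$.

\textit{Case 3: $\phi(s)=0$ and $\phi(m)\neq0$.} The cover of the block is $S^1\times\tilde E$, where $\tilde E$ is the $p$-fold cyclic cover of $E_K$. Since $p$ is prime and $\Delta_K(1)=\pm1$, the polynomial $\Delta_K$ does not vanish at any $p$th root of unity, so $b_1(\tilde E)=1$. The Alexander module of $\tilde E$ is that of $K$, regarded over the subring generated by $t^{\pm p}$. Hence
\[
R(t)=\Delta_{\tilde E}(t^p)=\pm\prod_{\zeta^p=1}\Delta_K(\zeta t).
\]

In each case $R$ has the required properties. It follows from \eqref{eq:base} and \eqref{eq:cover} that $\phi$ is regular for $X_K$ if and only if it is regular for $X$. When it is, \eqref{eq:n} gives
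\[
\delta(X_K,\phi)-\delta(X,\phi)=2d(T)\bigl(n(R)-p\,n(\Delta_K)\bigr)=0.\qedhere
\]
\end{proof}

For a concordance, the last cancellation can fail.

\begin{prop}\label{prop:jump}
Suppose that $T$ is essential, and that $\phi$ is regular for $X$ with $\phi(m)=0$ and $\phi(s)\neq0$. Then $\phi$ is regular for $X_C$, and
\[
\delta(X_C,\phi)=\delta(X,\phi)+2p\,d(T)\bigl(n(\Lef_{C^p})-n(\Lef_C)\bigr).
\]
\end{prop}

\begin{proof}
The restriction of $\phi$ to $W_C$ is pulled back from a generator of $H^1(S^1;\Z/p)$, so the induced cover of $W_C$ is $W_{C^p}$. Thus $\tilde X_C$ is a concordance surgery with $C^p$ along the torus $\tilde T$. This torus is essential, as $\pi_*\tilde T=pT$. By Theorem \ref{thm:formula},
\[
\SW_{X_C}=\pm\Lef_C(e^{2T})\,\SW_X,\qquad
\pi_*\SW_{\tilde X_C}=\pm\Lef_{C^p}(e^{2pT})\,\pi_*\SW_{\tilde X}.
\]
The result follows from \eqref{eq:n}.
\end{proof}

\section{Examples}\label{sec:examples}

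\subsection{Periodic knots}
Let $\rho$ be a rotation of $S^3$ of prime order $p$ with axis $\tilde A$, and let $K$ be a knot which is invariant under $\rho$ and disjoint from $\tilde A$. Denote by $\bar K$ and $A$ their images in $S^3/\rho\cong S^3$. The linking number $\lambda=\mathrm{lk}(K,\tilde A)=\mathrm{lk}(\bar K,A)$ is prime to $p$, and we orient the axis so that it is positive. A path of rotations about $\tilde A$ from the identity to $\rho$ sweeps out a self-concordance $C$ of $K$, which we call a \textit{rotation concordance}. The manifold $W_C$ is the mapping torus of $\rho^{\pm1}$ acting on $E_K$.

\begin{prop}\label{prop:rotation}
A rotation concordance satisfies $\Lef_{C^p}\doteq\Delta_K$ and
\[
\Lef_C(t)\doteq\Delta_{\bar K}(t^p)\cdot\frac{(t-1)(t^{p\lambda}-1)}{(t^p-1)(t^\lambda-1)}.
\]
In particular, if $\bar K$ is unknotted then $n(\Lef_C)=0$, and if in addition $\lambda=1$ then $\Lef_C=1$.
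\end{prop}

The proof uses the circle action on $W_C$; compare Baldridge's computations for closed manifolds with circle actions \cite{Bal}.

\begin{proof}
Since $\rho^p$ is the identity, $W_{C^p}\cong S^1\times E_K$. The first formula follows from Proposition \ref{prop:essential}.

Let $T_A\subset W_C$ be the torus swept out by $\tilde A$, and let $M$ be the exterior of the link $\bar K\cup A$. The suspension flow defines a free circle action on $W_C\setminus\nu T_A$ with quotient $M$. This circle bundle is flat with holonomy of order $p$, and $H^2(M)\cong\Z$ has no torsion, so it is trivial. Therefore
\[
W_C=(S^1\times M)\cup\nu T_A,\qquad\nu T_A\cong T^2\times D^2.
\]
Intersection with a fiber gives an isomorphism $H_2(W_C)\to H_1(E_K)$ taking the generator $T$ to $m$. The torus lying over a meridian of $\bar K$ meets the fiber in $p$ meridians of $K$. The torus lying over a meridian of $A$ meets it in a meridian of $\tilde A$, and $T_A$ meets it in $\tilde A$. The classes of these three tori are thus $pT$, $0$ and $\lambda T$.

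In particular a class $\varpi$ with $\varpi(T)=1$ is non-zero on $\partial\nu T_A$, and Theorem \ref{thm:taubes}(i) applies to the decomposition of $(T^4)_C$ into $T^2\times\Sigma$, $S^1\times M$ and $\nu T_A$. Since $\lambda\neq0$, the space $H^2(S^1\times M;\R)\cong\R^3$ injects into the cohomology of each boundary component. So the admissible classes on $S^1\times M$ form a connected set, and Theorem \ref{thm:taubes}(iii) holds for all of them. The piece $T^2\times\Sigma$ contributes $\pm(e^T-e^{-T})$, because $\SW_{T^4}=\pm1$. We obtain
\[
\Lef_C(t)\doteq(t-1)\cdot\Delta_M(t^p,1)\cdot\frac1{t^\lambda-1},
\]
where the variables of $\Delta_M(x,y)$ correspond to $\bar K$ and $A$. It remains to insert the Torres formula \cite{Tor}
\[
\Delta_M(x,1)\doteq\frac{x^\lambda-1}{x-1}\,\Delta_{\bar K}(x).\qedhere
\]
\end{proof}

\subsection{Two families}
We need periodic knots with unknotted quotient and $n(\Delta_K)$ large. For use in Section \ref{sec:fishtail} we also want the Arf invariant to vanish. Recall that this invariant is the parity of the coefficient of $z^2$ when $\Delta_K$ is written as a polynomial in $z^2=t-2+t^{-1}$. We will use Murasugi's formulas \cite{Mur}
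\begin{align}
\Delta_K(t)&\doteq\Delta_{\bar K}(t)\prod_{\zeta^p=1,\ \zeta\neq1}\Delta_M(t,\zeta),\label{eq:mur1}\\
\Delta_K(t)&\doteq\Delta_{\bar K}(t)^p\,(1+t+\dots+t^{\lambda-1})^{p-1}\pmod p.\label{eq:mur2}
\end{align}

Fix $g\geq1$ and put $\mu_k=2\cos\bigl(k\pi/(2g+1)\bigr)$ for $1\leq k\leq g$. The numbers $\pm\mu_k$ are the eigenvalues of the adjacency matrix of a path with $2g$ vertices, whose characteristic polynomial is
\begin{equation}\label{eq:path}
\prod_{k=1}^g(z^2-\mu_k^2)=\sum_{j=0}^g(-1)^j\binom{2g-j}{j}z^{2g-2j}.
\end{equation}

\begin{lemma}\label{lem:det}
Let $(a_{ij})$ be a tridiagonal matrix of size $2g$ whose diagonal entries alternate between $\alpha$ and $\alpha'$, and with $a_{i,i+1}a_{i+1,i}=\gamma$ for all $i$. Its determinant is $\prod_{k=1}^g(\alpha\alpha'-\gamma\mu_k^2)$.
\end{lemma}

\begin{proof}
The determinant depends on the off-diagonal entries only through the given products, so we may take them all equal to $\sqrt\gamma$. List the odd indices first, and let $\left(\begin{smallmatrix}0&B\\B^t&0\end{smallmatrix}\right)$ be the adjacency matrix of the path. The determinant becomes $\det(\alpha\alpha'I-\gamma BB^t)$, and $BB^t$ has eigenvalues $\mu_k^2$.
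\end{proof}

\begin{prop}\label{prop:fibered}
For each prime $p$ and each positive multiple $g$ of $4p$, there is a $p$-periodic knot $K$ with unknotted quotient, vanishing Arf invariant and $n(\Delta_K)\geq4g/p$, whose exterior has a fibration over the circle with every fiber invariant under $\rho$.
\end{prop}

\begin{proof}
Let $A$ be the closure of the braid
\[
\beta=\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{2g}^{-1}
\]
on $\lambda=2g+1$ strands, and let $\bar K$ be the braid axis. Both are unknots. The $p$-fold cyclic cover branched along $A$ is therefore $S^3$, with deck group generated by a rotation $\rho$. The preimage $K$ of $\bar K$ is connected because $\lambda$ is prime to $p$. As $A$ is transverse to the disk fibers of $E_{\bar K}$, the composition $E_K\to E_{\bar K}\to S^1$ is a fibration, and $\rho$ preserves its fibers.

By \cite{Mor}, we have $\Delta_M(x,y)\doteq\det(xI-\mathsf B)$, where $\mathsf B$ is the reduced Burau matrix of $\beta$ in the variable $y$. The matrix of $\sigma_i^{\pm1}$ differs from the identity only in row $i$. Its entries $(a_i,b_i,c_i)$ in columns $i-1,i,i+1$ are $(y,-y,1)$ for $\sigma_i$ and $(1,-y^{-1},y^{-1})$ for $\sigma_i^{-1}$. Applying the factors of $\beta$ in turn, starting from the right, we see that $w=\mathsf Bv$ is determined by
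\[
w_i=a_iv_{i-1}+b_iv_i+c_iw_{i+1},\qquad v_0=w_{2g+1}=0.
\]
That is, $(I-\mathsf c)\mathsf B=\mathsf a+\mathsf b$, where $\mathsf a$, $\mathsf b$, $\mathsf c$ are the subdiagonal, diagonal and superdiagonal matrices with these entries. Hence $\det(xI-\mathsf B)=\det(xI-x\mathsf c-\mathsf a-\mathsf b)$. The last matrix has diagonal entries alternating between $x+y$ and $x+y^{-1}$, and off-diagonal products $xc_ia_{i+1}=x$. By Lemma \ref{lem:det},
\[
\Delta_M(x,y)\doteq\prod_{k=1}^g\bigl(x+x^{-1}+y+y^{-1}-\mu_k^2\bigr).
\]
Now \eqref{eq:mur1} gives
\begin{equation}\label{eq:alex}
\Delta_K(t)\doteq\prod_{j=1}^{p-1}\prod_{k=1}^g\Bigl(z^2+2\cos\frac{2\pi j}p-2\cos\frac{2\pi k}{2g+1}\Bigr).
\end{equation}
For $j=1$ and $1\leq k\leq2g/p$, the factor vanishes at a positive value of $z^2$, so it contributes two positive real zeros $t\neq1$. Thus $n(\Delta_K)\geq4g/p$.

If $p=2$, then \eqref{eq:alex} is the polynomial \eqref{eq:path}. Its coefficient of $z^2$ is $\pm\binom{g+1}2$, which is even since $4$ divides $g$. If $p$ is odd, the indices $j$ and $p-j$ give the same factors. The product over $1\leq j\leq(p-1)/2$ and all $k$ is Galois invariant, so \eqref{eq:alex} is the square of an element of $\Z[z^2]$. Again the coefficient of $z^2$ is even.
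\end{proof}

\begin{prop}\label{prop:twobridge}
For each $g\geq1$ there is a $2$-periodic knot $K$ with unknotted quotient, $\lambda=1$, vanishing Arf invariant and $n(\Delta_K)=2g$.
\end{prop}

\begin{proof}
Let $K$ be the boundary of a linear plumbing of $2g$ unknotted annuli with $2,-2,2,\dots,-2$ full twists. This is a two-bridge knot, and every two-bridge knot has period two with unknotted quotient. Indeed, the three involutions of the four-punctured bridge sphere which exchange the punctures in pairs extend over both rational tangles. Choose the one whose pairing differs from the two pairings defined by the tangles. It exchanges the strands in each ball, and the quotient of each tangle is an unknotted arc in a ball.

The plumbing has a bidiagonal Seifert matrix $S$ with diagonal entries $2,-2,\dots$ and superdiagonal entries $\pm1$. Lemma \ref{lem:det}, applied to $t^{1/2}S-t^{-1/2}S^t$, gives
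\[
\Delta_K(t)=\prod_{k=1}^g(\mu_k^2-4z^2).
\]
Each factor has two positive real zeros $t\neq1$. By \eqref{eq:path}, the product is congruent to $1$ modulo $4$ in $\Z[z^2]$. So the Arf invariant vanishes, and \eqref{eq:mur2} forces $\lambda=1$.
\end{proof}

\section{Fishtail neighborhoods}\label{sec:fishtail}

Let $N$ be a fishtail neighborhood of $T$. We perform concordance surgery on a smaller tubular neighborhood $\nu T$ in the interior of $N$, gluing the meridian $m$ of $K$ to a parallel copy of the attaching circle of the $2$-handle. Call the result $N_C$. Note that $\pi_1(N)\cong\Z$ is generated by $s$, and that $H_2(N)\cong\Z$ is generated by $T$.

\subsection{The homeomorphism type}
The following is an application of topological surgery. The Arf invariant enters in a similar way in work of Kim and Ruberman \cite{KR}.

\begin{prop}\label{prop:homeo}
If $C$ is a self-concordance of a knot with vanishing Arf invariant, then $f:N_C\to N$ is homotopic relative to the boundary to a homeomorphism.
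\end{prop}

\begin{proof}
Killing $m$ in $\pi_1(W_C)$ gives $\pi_1(S^1\times S^3)\cong\Z$, so $f$ is an isomorphism on fundamental groups. The induced infinite cyclic cover of $W_C$ is an infinite stack of copies of the homology cobordism $E_C$. It has the homology of a circle, generated by $m$, and so does the corresponding cover of $\nu T$. By Mayer--Vietoris, $f$ is a homology isomorphism on the universal covers of $N_C$ and $N$. Thus $f$ is a homotopy equivalence which is the identity on the boundary. It is simple since $\mathrm{Wh}(\Z)=0$.

The group $\Z$ is good, so the topological surgery sequence
\[
\mathcal N(N\times[0,1],\partial)\to L_5(\Z[\Z])\to\mathcal S(N,\partial N)\to\mathcal N(N,\partial N)
\]
is exact \cite[Section 11.3]{FQ}. The group $L_5(\Z[\Z])\cong L_4(\Z)$ is generated by the obstruction of the product of $S^1$ with the degree one normal map from the $E_8$-manifold to $S^4$. Summing this product with the identity of $N\times[0,1]$ along a loop generating $\pi_1$ shows that the first arrow is onto. It is therefore enough to prove that $f$ has trivial normal invariant.

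We have
\[
\mathcal N(N,\partial N)\cong H^4(N,\partial N;\Z)\oplus H^2(N,\partial N;\Z/2).
\]
The first component is one eighth of the difference of signatures, and the second assigns to a properly embedded surface the Kervaire invariant of the normal map over it; see \cite{KT}. The first component vanishes for a homotopy equivalence. The group $H_2(N,\partial N;\Z/2)\cong\Z/2$ is generated by a normal disk $D$ of $T$, so one Kervaire invariant remains to be computed.

After a homotopy we may assume that $f$ is transverse to a solid torus $\{\mathrm{pt}\}\times S^1\times D^2$ containing $D$, with preimage the copy of $E_K$ along which $W_C$ was closed up, extended by a collar. We may further assume that $f^{-1}(D)$ is a Seifert surface for $K$. An oriented bundle over a solid torus is trivial, so the stable framing of this surface is induced from a stable framing of $E_K$. The two spin structures on $E_K$ have the same restriction to a Seifert surface, because its first homology maps trivially to $H_1(E_K)$. This restriction is thus the spin structure induced from $S^3$. Hence the Kervaire invariant is the Arf invariant of $K$, which is zero.
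\end{proof}

\subsection{Proof of Theorem \ref{thm:fishtail}}
Choose $\phi\in H^1(X;\Z/p)$ with non-zero restriction to $N$. Then $\phi(m)=0$ and $\phi(s)\neq0$, and $\phi$ is regular by Lemma \ref{lem:regular}.

Let $C(g)$ be a rotation concordance of the knot $K$ of Proposition \ref{prop:fibered}, or, for part (b), of Proposition \ref{prop:twobridge}. By Proposition \ref{prop:homeo}, the map $f:X_{C(g)}\to X$ is homotopic to a homeomorphism. Propositions \ref{prop:jump} and \ref{prop:rotation} give
\[
\delta(X_{C(g)},\phi)=\delta(X,\phi)+2p\,d(T)\,n(\Delta_K).
\]
Since $d(T)\geq1$, this tends to infinity with $g$. We can therefore choose $C_1,C_2,\dots$ among the $C(g)$ so that
\[
\max\mathcal D_p(X)<\max\mathcal D_p(X_{C_1})<\max\mathcal D_p(X_{C_2})<\cdots.
\]
By Theorem \ref{thm:invariance}, no two of these manifolds are knot surgery equivalent. For the knots of Proposition \ref{prop:twobridge} we have $\Lef_C=1$, so (b) follows from Theorem \ref{thm:formula}.

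For (a), take the knots of Proposition \ref{prop:fibered}; we adapt the argument given in \cite{FS98} for fibered knots. Cap off the fibers of $E_K$ with disks, and extend $\rho$ over each disk as a rotation. The mapping torus $\hat W$ of the extension is a surface bundle over $T^2$. The centers of the disks form a section $S$ with trivial normal bundle and meridian $\ell$, and $W_C=\hat W\setminus\nu S$. By Thurston's construction \cite{Thu}, $\hat W$ has a symplectic form, compatible with its orientation, for which $S$ is symplectic.

Up to isotopy, the gluing map of $X_C$ is an isomorphism of normal circle bundles covering a diffeomorphism $S\to T$. After multiplying the form on $\hat W$ by a non-zero constant, which may be negative, this diffeomorphism preserves orientation and total area. Hence $X_C$ is a symplectic sum of $X$ and $\hat W$, and it is symplectic by \cite{Gom}.\qed

\subsection{Proof of Theorem \ref{thm:groups}}
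We use a variant of Gompf's construction of symplectic manifolds with prescribed fundamental group \cite{Gom}. Choose a prime $p$, a surjection $\phi:G\to\Z/p$, and a surjection $\pi_1(F)\to G$ from the fundamental group of a closed oriented surface. Choose loops $c_0,\dots,c_{r+1}:S^1\to F$ such that $c_0$ is null-homotopic, $c_1,\dots,c_r$ normally generate the kernel of $\pi_1(F)\to G$, and $\phi(c_{r+1})\neq0$. After a small homotopy their graphs in $S^1\times F$ are disjoint. The tori
\[
T_i=\{(x,y,c_i(y))\}\subset S^1\times S^1\times F
\]
are then disjoint, have trivial normal bundles, and are symplectic for the product form.

Let $X$ be the symplectic sum of $S^1\times S^1\times F$ with $r+1$ elliptic $K3$ surfaces, in which $T_0,\dots,T_r$ are identified with regular fibers. The complement of a fiber in an elliptic $K3$ surface is simply connected and has $b^+=2$. So $b^+(X)\geq2$, and $\pi_1(X)$ is the quotient of $\Z^2\times\pi_1(F)$ by the normal closure of the images of $\pi_1(T_0),\dots,\pi_1(T_r)$. The torus $T_0$ kills the factor $\Z^2$, and the others then kill $c_1,\dots,c_r$. Thus $\pi_1(X)\cong G$. The signature of $X$ is $-16(r+1)$.

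The torus $T=T_{r+1}$ is symplectic in $X$, and hence essential. Join the boundaries of tubular neighborhoods of the graphs of $c_{r+1}$ and $c_0$ by an arc in the exterior of all the graphs. Its product with the first circle is an annulus running from $\partial\nu T$ to $\partial\nu T_0$. We choose the sum along $T_0$ so that the end of this annulus is identified with a vanishing cycle. The annulus and the Lefschetz thimble then form the core of a $2$-handle attached to $\nu T$, and we obtain a fishtail neighborhood $N$ of $T$. The image of $\pi_1(N)$ in $G$ is generated by $c_{r+1}$, so $\phi$ restricts non-trivially to $N$. Theorem \ref{thm:fishtail}(a) completes the proof.\qed

\end{document}
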